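\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\FF}{\mathbb F}
\newcommand{\GGGG}{\mathcal G}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Partition Reductions and Covering Graphs of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how sparse a graph can be if all its stable sets are independent in a given matroid. For $k$-colourable matroids on $n$ elements we prove that the maximum degree needed in the worst case is $\Theta(n\log k/\log n)$. In particular, the relaxations of strong base orderability proposed by B\'erczi and Schwarcz do not hold in all matroids. We also construct $2$-colourable matroids for which every reduction to a partition matroid needs $\Omega(n)$ colours. Thus the conjecture of B\'erczi, Schwarcz and Yamaguchi fails already for $k=2$, even if its bound $2k$ is replaced by an arbitrary function of $k$.
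\end{abstract}

\section{Introduction}

Many questions about matroids become easier when independence is replaced by a stronger condition that involves only pairs of elements. This approach has been used in particular for covering a set by common independent sets of several matroids, see e.\,g.\ \cite{BS,BSY,DM,IMP}. The stronger condition is useful as long as it forbids few pairs.

A matroid is {\em $k$-colourable} if its ground set is a union of $k$ independent sets. B\'erczi, Schwarcz and Yamaguchi \cite{BSY} conjectured that the ground set of such a matroid can be partitioned into classes of size at most $2k$ so that every set with at most one element in each class is independent. They proved this for several classes of matroids, including graphic matroids and gammoids. Related decompositions were studied in \cite{IMP}. The conjecture was disproved in \cite{AKKO} and \cite{LMP} by means of binary projective geometries. If such a geometry has $n$ elements, then $k$ is of order $n/\log n$, so even the partition with a single class exceeds the conjectured bound only by a factor $O(\log k)$. These examples do not decide the case $k=2$, nor whether the class size can be bounded by any function of $k$.

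For a matroid that is the disjoint union of two bases, B\'erczi and Schwarcz \cite{BS} considered more general graphs of forbidden pairs. If the matroid is {\em strongly base orderable}, there is a perfect matching between the two bases such that every circuit contains an edge of the matching. This property is behind the theorem of Davies and McDiarmid \cite{DM}. It is proposed in \cite{BS} to replace the matching by a path or by a $2$-regular graph, and it is left open whether this is possible in every matroid.

We answer these questions in the negative and determine the correct orders of magnitude. For $k=2$ one needs classes of size $\Theta(n)$ and graphs of degree $\Theta(n/\log n)$ in the worst case. We also give explicit binary matroids that need degree $n^{1-\varepsilon}$.

Our lower bounds use the construction of matroids from expanders due to Balcan and Harvey \cite{BH}, with the rank chosen large enough for $k$-colourability. The other ingredients come from the theory of locally correctable codes. The upper bound adapts a sampling argument of Katz and Trevisan \cite{KT}, and the binary examples are obtained from the lifted codes of Guo, Kopparty and Sudan \cite{GKS}. Random structures of high rank with many short dependencies were studied in \cite{DGGW} in the more general setting of spanoids.

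\subsection{Notation and Definitions}

For the basic notions of matroid theory we refer to \cite{Oxley}. Throughout, $M$ is a matroid with ground set $V$, rank function $r$ and closure operator $\cl$, and $n:=|V|$. The number $k\ge 2$ is an integer. By Edmonds' covering theorem \cite{Edmonds}, $M$ is $k$-colourable if and only if
\begin{equation}\label{eq:edmonds}
|S|\le k\cdot r(S)\quad\mbox{for all } S\subseteq V.
\end{equation}
In particular, a $k$-colourable matroid has no loops. All graphs are simple. A set of vertices is {\em stable} if it contains no edge.

\begin{definition}
A graph on $V$ is a {\em covering graph} of $M$ if every circuit of $M$ contains both ends of some edge. A partition of $V$ is a {\em partition reduction} of $M$ if every circuit of $M$ has two elements in the same class.
\end{definition}

Equivalently, a graph is a covering graph if all its stable sets are independent in $M$. The partition reductions correspond to those covering graphs that are disjoint unions of cliques. The partition matroid given by a partition is $s$-colourable exactly if all classes have size at most $s$.

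\subsection{Results}

\begin{theorem}\label{thm:partition}
For every even $n\ge 2^{16}$ there is a matroid on $n$ elements which is the disjoint union of two bases and for which every partition reduction has a class of more than $2^{-17}n$ elements.
\end{theorem}

\begin{theorem}\label{thm:graph}
There are absolute constants $c,C>0$ such that the following holds for all $n\ge 2^{16}$ and $2\le k\le n$.
\begin{enumerate}
\item[(i)] There is a $k$-colourable matroid on $n$ elements all of whose covering graphs have average degree at least $cn/\log_k n$. If $k=2$ and $n$ is even, it is the disjoint union of two bases.
\item[(ii)] Every $k$-colourable matroid on $n$ elements has a covering graph of maximum degree at most $Cn/\log_k n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:binary}
For every $\varepsilon>0$ and infinitely many $n$ there is a binary matroid on $n$ elements which is the disjoint union of two bases and all of whose covering graphs have average degree at least $n^{1-\varepsilon}$.
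\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:partition}--\ref{thm:binary}]
In Section~\ref{sec:lower} we build $k$-colourable matroids with so many small dependent sets that no sparse graph has an edge in each of them. Theorem~\ref{thm:graph}(i) and Theorem~\ref{thm:partition} follow from Proposition~\ref{prop:lower}, since a $2$-colourable matroid of rank $n/2$ is the disjoint union of two bases. Theorem~\ref{thm:binary} follows from Proposition~\ref{prop:binary} by fixing $m\ge 3$ with $2/m<\varepsilon$. Theorem~\ref{thm:graph}(ii) is Proposition~\ref{prop:upper} in Section~\ref{sec:upper}.
\end{proof}

We have not optimised the constants. Our results do not decide whether bounded degree suffices for $2$-colourable matroids that are representable in characteristic zero.

\section{Matroids with Many Small Dependent Sets}\label{sec:lower}

Let $H_1,\dots,H_m$ be subsets of $V$, not necessarily distinct. For a set of indices $I\subseteq\{1,\dots,m\}$ put $U(I):=\bigcup_{i\in I}H_i$. Let
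$$R:=\lceil n/k\rceil\qquad\mbox{and}\qquad \tau:=\lceil R/8\rceil .$$

\begin{definition}[Expanding Family]
The family $H_1,\dots,H_m$ is {\em expanding} if $|U(I)|\ge 10|I|$ whenever $|I|\le\tau$.
\end{definition}

The next lemma is a version of the construction in \cite{BH}. Note that it puts no bound on the number $m$ of sets.

\begin{lemma}\label{lem:matroid}
If $H_1,\dots,H_m$ is expanding, then there is a $k$-colourable matroid of rank $R$ on $V$ in which every $H_i$ is dependent.
\end{lemma}
\begin{proof}
{\bf Construction:}
For $S\subseteq V$ and $I\subseteq\{1,\dots,m\}$ define
$$g(S,I):=|S\cup U(I)|-|I|\qquad\mbox{and}\qquad r(S):=\min\Big\{R,\ \min_{|I|\le\tau}g(S,I)\Big\}.$$
If $|I|\le\tau$, then $|I|\le |S\cup U(I)|/10$, and so
\begin{equation}\label{eq:nine}
g(S,I)\ge \tfrac{9}{10}|S|.
\end{equation}
Together with $g(\emptyset,\emptyset)=0$ this gives $r(\emptyset)=0$. Adding an element to $S$ raises each $g(S,I)$ by $0$ or $1$, so it also raises $r(S)$ by $0$ or $1$. Hence $r$ is the rank function of a matroid provided that it is submodular.\\
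{\bf Submodularity:}
Let $S,T\subseteq V$. If $r(S)=R$, then $r(S\cup T)\le r(S)$ and $r(S\cap T)\le r(T)$, which gives the submodular inequality. The case $r(T)=R$ is symmetric. In the remaining case we have $r(S)=g(S,I)$ and $r(T)=g(T,J)$ with $|I|,|J|\le\tau$. The sets $S\cup U(I)$ and $T\cup U(J)$ have union $S\cup T\cup U(I\cup J)$, and their intersection contains $(S\cap T)\cup U(I\cap J)$. Therefore
$$r(S)+r(T)\ge g(S\cup T,I\cup J)+g(S\cap T,I\cap J).$$
The second term on the right is at least $r(S\cap T)$. If $|I\cup J|\le\tau$, the first term is at least $r(S\cup T)$. Otherwise $I\cup J$ has a subset of size $\tau$, and $|I\cup J|\le 2\tau$, so that again
$$g(S\cup T,I\cup J)\ge 10\tau-2\tau\ge R\ge r(S\cup T).$$
{\bf Properties:}
By \eqref{eq:nine} and the choice of $R$, every $S\subseteq V$ satisfies $r(S)\ge|S|/k$. So the matroid is $k$-colourable by \eqref{eq:edmonds}, and $r(V)=R$. Finally, $\tau\ge1$ gives $r(H_i)\le g(H_i,\{i\})=|H_i|-1$.
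\end{proof}

\subsection{Random Families}

We now choose the sets $H_i$ at random. Their common size $\ell$ depends on the number of graphs that have to be excluded.

\begin{lemma}\label{lem:random}
Let $n\ge 2^{16}$ and $2\le k\le n$. Let $a\ge 0$, and let $\ell\le n/20$ be an integer with
\begin{equation}\label{eq:ell}
a+2\le k^{(\ell-110)/4}.
\end{equation}
Let $\GGGG$ be a set of at most $e^{an}$ graphs on $V$, each of average degree at most $n/(400\ell)$. Then there is a $k$-colourable matroid of rank $R$ on $V$ that has no covering graph in $\GGGG$.
\end{lemma}
\begin{proof}
Let $m:=\lceil (a+1)2^{\ell/4}n\rceil$. From \eqref{eq:ell} we get $\ell>110$ and
\begin{equation}\label{eq:m}
m/n\le (a+2)k^{\ell/4}\le k^{(\ell-55)/2}.
\end{equation}
Let $H_1,\dots,H_m$ be independent uniformly random $\ell$-element subsets of $V$. By Lemma~\ref{lem:matroid} it is enough to show that, with positive probability, this family is expanding and each graph in $\GGGG$ has one of the $H_i$ as a stable set.\\
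{\bf Expansion:}
As $k\ge2$ and $n/\sqrt k\ge\sqrt n\ge 256$, we have
\begin{equation}\label{eq:tau}
10\tau\le \frac{5n}{4k}+12\le 0.89\,\frac{n}{\sqrt k}+12\le\frac{n}{\sqrt k}.
\end{equation}
Fix $1\le j\le\tau$ and put $x:=10j/n$, so that $x\le k^{-1/2}$ by \eqref{eq:tau}. If expansion fails for some $I$ of size $j$, then $U(I)$ lies in a set of size $10j$. A fixed set of this size contains $H_i$ with probability at most $x^\ell$. Such an $I$ therefore exists with probability at most
$$\binom mj\binom n{10j}x^{\ell j}\le\left(\frac{em}{j}\Big(\frac ex\Big)^{10}x^\ell\right)^{j}=\left(10e^{11}\,\frac mn\,x^{\ell-11}\right)^{j}
\stackrel{\eqref{eq:m}}{\le}\left(10e^{11}k^{-22}\right)^j .$$
Since $10e^{11}<2^{20}$, this is less than $4^{-j}$. Summing over $j$, the family fails to be expanding with probability less than $1/3$.\\
{\bf Stable sets:}
Fix $G\in\GGGG$. At most $n/20$ vertices of $G$ have degree larger than $n/(20\ell)$. Choose $\ell$ vertices one after another, avoiding these vertices, the vertices chosen earlier, and the neighbours of the vertices chosen earlier. Each of the three restrictions excludes at most $n/20$ vertices. So at least $(17n/20)^\ell$ sequences of $\ell$ distinct vertices form stable sets, and $H_i$ is stable in $G$ with probability at least $(17/20)^\ell\ge 2^{-\ell/4}$.

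It follows that none of the $H_i$ is stable in $G$ with probability at most $\exp(-m2^{-\ell/4})\le e^{-(a+1)n}$. This happens for some $G\in\GGGG$ with probability at most $e^{-n}$. As $1/3+e^{-n}<1$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $n\ge 2^{16}$ and $2\le k\le n$.
\begin{enumerate}
\item[(i)] There is a $k$-colourable matroid of rank $\lceil n/k\rceil$ on $V$ all of whose covering graphs have average degree more than $n/(46000\log_k n)$.
\item[(ii)] There is a $2$-colourable matroid of rank $\lceil n/2\rceil$ on $V$ for which every partition reduction has a class of more than $2^{-17}n$ elements.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $a:=n/2$ and $\ell:=110+\lceil 4\log_k n\rceil$. Then \eqref{eq:ell} holds, and
$$\ell\le 115\log_k n\le 115\log_2 n\le n/20.$$
There are $2^{\binom n2}\le e^{an}$ graphs on $V$. We may thus apply Lemma~\ref{lem:random} to the set of all graphs of average degree at most $n/(400\ell)$.

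(ii) Take $k:=2$, $a:=14$ and $\ell:=126$, so that \eqref{eq:ell} holds with equality. Let $\GGGG$ consist of the graphs on $V$ that are disjoint unions of at most $2^{17}+1$ cliques, each of size at most $2^{-16}n$. Then $|\GGGG|\le(2^{17}+1)^n\le e^{an}$, and all degrees are at most $2^{-16}n\le n/(400\ell)$. Let $M$ be the matroid given by Lemma~\ref{lem:random}.

Suppose that $M$ has a partition reduction whose classes have size at most $2^{-17}n$. Merge the classes into groups, starting a new group as soon as the current one has at least $2^{-17}n$ elements. This produces at most $2^{17}+1$ groups, each of size at most $2^{-16}n$. The groups again form a partition reduction of $M$. So $M$ has a covering graph in $\GGGG$, a contradiction.
\end{proof}

\subsection{Binary Matroids}

Fix an integer $m\ge3$ and an integer $w$ with $2^w\ge m$. Let $s$ be a positive multiple of $w$, let $q:=2^s$ and let $V:=\FF_q^m$. A {\em line} is a set $\{{\bf a}+t{\bf b}\mid t\in\FF_q\}$ with ${\bf a},{\bf b}\in V$ and ${\bf b}\ne{\bf 0}$.

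\begin{definition}[Line Matroid]
Let $L\subseteq\FF_2^V$ be the subspace spanned by the characteristic vectors of the lines. The {\em line matroid} $M_q$ is the binary matroid on $V$ represented by the images of the unit vectors in $\FF_2^V/L$.
\end{definition}

Every line is dependent in $M_q$. The rank estimate in the following proof is the one for lifted codes in \cite{GKS}, and we repeat it for completeness.

\begin{lemma}\label{lem:lines}
If $s$ is sufficiently large, then $M_q$ is $2$-colourable.
\end{lemma}
\begin{proof}
{\bf Rank:}
The rank of a matrix does not change under a field extension. Hence $r(V)=q^m-\dim L$ is the dimension of the space of functions $V\to\FF_q$ that sum to zero on every line.

The monomials $x_1^{d_1}\cdots x_m^{d_m}$ with $0\le d_i\le q-1$ are linearly independent as functions on $V$. Write each $d_i$ with $s$ binary digits, and divide the positions into $s/w$ consecutive blocks of length $w$. Call the monomial {\em good} if there is a block in which all digits of all $d_i$ are zero. The proportion of monomials that are not good is $(1-2^{-mw})^{s/w}$, which is at most $1/2$ for large $s$.

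We claim that a good monomial sums to zero on every line. We have $(a_i+tb_i)^{2^j}=a_i^{2^j}+t^{2^j}b_i^{2^j}$. So the restriction of the monomial to a line is a linear combination of powers $t^h$ with $h=h_1+\dots+h_m$, where $h_i$ has a digit $1$ only in positions in which $d_i$ has one. The sum $\sum_{t\in\FF_q}t^h$ vanishes unless $h$ is a positive multiple of $q-1$.

Let $h>0$. Multiplication by $2$ modulo $q-1$ rotates the $s$ digits. For a suitable $j$, multiplication by $2^j$ moves the common zero block to the top, and so $2^jh_i\equiv h_i'\pmod{q-1}$ with $0\le h_i'\le q/2^w-1$. Here $h_i'=0$ only if $h_i=0$. Thus
$$0<h_1'+\dots+h_m'\le q-m<q-1,$$
and $h$ is not a multiple of $q-1$. This proves the claim, and we obtain $r(V)\ge|V|/2$.\\
{\bf Subsets:}
We use the Lov\'asz extension $r^L:[0,1]^V\to\mathbb R$ of $r$. It agrees with $r$ on characteristic vectors, it has the value $\lambda\, r(V)$ at the constant vector with entries $\lambda$, and it is convex because $r$ is submodular \cite{Lovasz}.

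Let $S\subseteq V$. Translations are automorphisms of $M_q$, and the average of the characteristic vectors of the sets $S+{\bf v}$, ${\bf v}\in V$, is the constant vector with entries $|S|/|V|$. Convexity gives
$$r(S)=\frac1{|V|}\sum_{{\bf v}\in V}r(S+{\bf v})\ge\frac{|S|}{|V|}\,r(V)\ge\frac{|S|}2 .$$
So $M_q$ is $2$-colourable by \eqref{eq:edmonds}.
\end{proof}

\begin{proposition}\label{prop:binary}
For every $m\ge3$ and infinitely many $n$ there is a binary matroid on $n$ elements which is the disjoint union of two bases and all of whose covering graphs have average degree at least $(n/2)^{1-2/m}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:lines}, for large $s$ the matroid $M_q$ has bases $A$ and $B$ with $A\cup B=V$. Add a parallel copy of each element of $A\cap B$. The resulting matroid is binary, it is the disjoint union of two bases, and its number $n$ of elements satisfies $q^m\le n\le 2q^m$.

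A covering graph has an edge inside every line, and two distinct points lie on only one line. The number of edges is therefore at least the number of lines, which is $q^{m-1}(q^m-1)/(q-1)\ge q^{2m-2}$. So the average degree is at least $2q^{2m-2}/n\ge q^{m-2}\ge(n/2)^{1-2/m}$.
\end{proof}

\section{Covering Graphs of Small Degree}\label{sec:upper}

If $V$ is divided into $\ell$ cliques, then every circuit with more than $\ell$ elements contains an edge. It remains to deal with the {\em short} circuits, by which we mean those with at most $\ell$ elements. For an integer $\ell\ge1$ put
$$D:=\ell(4k)^\ell .$$
The following lemma handles the short circuits that avoid a small exceptional set. Its first step is the sampling argument of \cite{KT}.

\begin{lemma}\label{lem:short}
Let $b\ge0$, and let $N$ be a loopless matroid on a set $W$ of at most $n$ elements whose rank function satisfies
\begin{equation}\label{eq:almost}
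|S|\le k\big(r_N(S)+b\big)\quad\mbox{for all }S\subseteq W.
\end{equation}
Then there are a set $X\subseteq W$ with $|X|\le 4kb+2D\sqrt n$ and a graph on $W$ of maximum degree at most $\sqrt n$ that has an edge in every short circuit of $N$ disjoint from $X$.
\end{lemma}
\begin{proof}
{\bf Sampling:}
Call $v\in S\subseteq W$ {\em heavy in $S$} if $S$ contains $(4k)^\ell$ short circuits through $v$ any two of which meet only in $v$. We show that $|S|\le4kb$ if all elements of $S$ are heavy in $S$.

Let $T$ contain each element of $S$ independently with probability $p:=1/(4k)$, and let $v\in S$. For each of the $p^{-\ell}$ circuits $Z$ that make $v$ heavy, the event $Z\setminus\{v\}\subseteq T$ has probability at least $p^\ell$, and these events are independent. So $v\in\cl_N(T)$ with probability at least $1-1/e>1/2$. The set $S\cap\cl_N(T)$ has rank at most $|T|$, and \eqref{eq:almost} yields
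$$\frac{|S|}2\le\mathbb E\,|S\cap\cl_N(T)|\le k\big(p|S|+b\big)=\frac{|S|}4+kb,$$
as required.\\
{\bf Construction:}
Start with $S:=W$ and the graph without edges. While $|S|>4kb$, choose $v\in S$ that is not heavy in $S$, together with a maximal family of short circuits in $S$ through $v$ any two of which meet only in $v$. Join $v$ to all other elements of these circuits, and remove $v$ from $S$. Each step adds at most $D$ edges. Let $K$ be the set that remains at the end.

Let $Z$ be a short circuit that is not contained in $K$, and let $v$ be the first of its elements to be removed. At that step $Z\subseteq S$, and $Z\setminus\{v\}$ is non-empty because $N$ has no loops. By maximality, $Z\setminus\{v\}$ meets a circuit of the chosen family. So $Z$ contains an edge.

The graph has at most $Dn$ edges, and hence at most $2D\sqrt n$ vertices of degree larger than $\sqrt n$. Let $X$ consist of these vertices and the elements of $K$. Deleting all edges that meet $X$ gives the required graph.
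\end{proof}

To handle the circuits that meet the exceptional set, we contract its closure and apply the lemma a second time.

\begin{proposition}\label{prop:upper}
Let $2\le k\le n$. Every $k$-colourable matroid $M$ on $n$ elements has a covering graph of maximum degree $O(n/\log_k n)$, with an absolute implied constant.
\end{proposition}
\begin{proof}
If $\log_k n<36$, the complete graph will do. Otherwise let $\ell:=\lfloor\frac1{36}\log_k n\rfloor$, so that $\ell\ge1$ and $\ell\ge\frac1{72}\log_k n$.

By \eqref{eq:edmonds}, Lemma~\ref{lem:short} applies to $M$ with $b=0$. It gives a set $X_1$ and a graph $G_1$. The flat $F:=\cl(X_1)$ satisfies
$$r(F)\le2D\sqrt n\qquad\mbox{and}\qquad|F|\le2kD\sqrt n .$$
The contraction $M/F$ has no loops, and $r_{M/F}(S)\ge r(S)-r(F)$ for all $S\subseteq V\setminus F$. So Lemma~\ref{lem:short} applies to $M/F$ with $b=r(F)$, and gives a set $X_2$ with $|X_2|\le(8k+2)D\sqrt n$ and a graph $G_2$. Using $D\le k^{4\ell}$ and $10k+2\le k^5$, we get
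\begin{equation}\label{eq:exceptional}
|F\cup X_2|\le(10k+2)D\sqrt n\le k^{9\ell}\sqrt n\le n^{3/4}.
\end{equation}

Divide $V$ into $\ell$ parts of size at most $\lceil n/\ell\rceil$. Let $G$ be the union of $G_1$, $G_2$, the clique on $F\cup X_2$ and the cliques on the $\ell$ parts. By \eqref{eq:exceptional}, its maximum degree is at most
$$2\sqrt n+n^{3/4}+n/\ell=O(n/\log_k n),$$
where we used $\log_k n\le\log_2 n$.

Let $Z$ be a circuit of $M$. If $Z$ is not short, it has two elements in one of the $\ell$ parts. If $Z$ is short and disjoint from $F$, it contains an edge of $G_1$. If $Z$ has two elements in $F\cup X_2$, it contains an edge of the clique on this set. In the only remaining case, $Z$ is short, has exactly one element in $F$ and is disjoint from $X_2$. Then $r(Z\cap F)=1$, and submodularity gives
$$r_{M/F}(Z\setminus F)=r(Z\cup F)-r(F)\le r(Z)-r(Z\cap F)=|Z|-2<|Z\setminus F| .$$
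So $Z\setminus F$ contains a short circuit of $M/F$ that is disjoint from $X_2$, and hence an edge of $G_2$. Thus $G$ is a covering graph of $M$.
\end{proof}

\end{document}
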